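\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\PV}{\operatorname{PV}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\HH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}

\title[Fractional Bombieri--De Giorgi--Giusti graphs by comparison]
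{Fractional Bombieri--De Giorgi--Giusti graphs\\ by comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Del Pino and Wei proved by an inner--outer gluing that, for perimeter
exponents close to one, there are nonaffine entire fractional minimal graphs
over $\R^8$ which are asymptotically homogeneous and converge to a classical
minimal graph of cubic growth. We give a short proof of the whole theorem. It
rests on two explicit barriers which agree to first order along the Simons
cone and are needed only outside a ball. Comparison with their dilations
bounds the solutions near the origin. Their agreement along the cone makes
both the profile at infinity and the classical limit unique. The fractional
leaf asymptotic to the cone is obtained as a consequence, and no linearized
operator is inverted.
\end{abstract}
\maketitle

\noindent\textbf{Mathematics Subject Classification (2020).} 53A10, 49Q05, 35R11.

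\noindent\textbf{Keywords.} Fractional minimal graphs, Bernstein problem,
Simons cone, comparison principle.

\section{Introduction}

Fix $\sigma\in(0,1)$. The first variation of the $\sigma$-perimeter of
Caffarelli, Roquejoffre and Savin \cite{CRS} is the fractional mean
curvature. For $E\subset\R^9$ and a smooth point $X\in\partial E$ it is given by
\begin{equation}\label{eq:curvature}
H_E^\sigma(X)=\PV\int_{\R^9}\frac{\chi_{E^c}(Y)-\chi_E(Y)}{|X-Y|^{9+\sigma}}\dd Y .
\end{equation}
The fractional Bernstein problem asks whether a function $F:\R^n\to\R$ must be
affine if its subgraph $E_F=\{(x,t):t<F(x)\}$ has zero fractional mean
curvature. As $\sigma\uparrow1$ the minimizers of the $\sigma$-perimeter
approach classical ones and inherit their regularity \cite{ADM,CV1,CV2}. For
such $\sigma$ the answer is positive when $n\le7$, by Figalli and Valdinoci
\cite{FV}.

In the classical case Bombieri, De Giorgi and Giusti \cite{BDG} found a
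counterexample for $n=8$. Write
\[
x=(u,v)\in\R^4\times\R^4,\qquad r=|x|,\qquad
\xi=\frac{|v|^2-|u|^2}{r^2},\qquad S(u,v)=(v,u).
\]
Their solution vanishes on the Simons cone $\cC=\{|u|=|v|\}$ and is positive
in $\cO=\{|v|>|u|\}$. It can be taken asymptotic to a homogeneous function
of degree three \cite{DPKW}. We call a function on $\R^8$ \emph{invariant} if
it is unchanged by $O(4)\times O(4)$, and \emph{odd} if $F\circ S=-F$. The
purpose of this paper is to give a short proof of the following theorem of del
Pino and Wei \cite[Theorem 1.1]{DW1}.

\begin{theorem}\label{thm:main}
For all $\sigma$ in some interval $(\sigma_0,1)$ there are an exponent
$p_\sigma>1$ and a smooth nonaffine function $F_\sigma:\R^8\to\R$ with the
following properties.
\begin{enumerate}
\item[(i)] $F_\sigma$ is invariant and odd, and its graph has zero
$\sigma$-mean curvature.
\item[(ii)] As $R\to\infty$, the functions $R^{-p_\sigma}F_\sigma(Rx)$
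converge locally uniformly on $\R^8\setminus\cC$ to a nonzero function
$F_{\infty,\sigma}$, continuous on $\R^8$ and homogeneous of degree
$p_\sigma$.
\item[(iii)] As $\sigma\uparrow1$, $p_\sigma\to3$ and $F_\sigma\to F_*$ in
$C^2_{\rm loc}(\R^8)$, where $F_*$ is an entire solution of the classical
minimal surface equation with cubic growth.
\end{enumerate}
\end{theorem}

The proof also shows that $p_\sigma=3+O(1-\sigma)$ and that $E_{F_\sigma}$
minimizes the $\sigma$-perimeter in every ball.

\subsection{Relation with earlier constructions}

The proof in \cite{DW1} is a gluing. It constructs a fractional minimal leaf
asymptotic to $\cC$ and finds two terms of its expansion by the Mellin
transform. The dilated leaves are matched with Jacobi fields on $\cC\times\R$,
a classical graph is inserted near the origin, and the error is removed by a
weighted inverse and a contraction. None of these steps is needed here. We
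use instead the general compactness and regularity theory of minimizers, and
in exchange we do not obtain the finer expansions of \cite{DW1}.

In a second paper \cite{DW2}, del Pino and Wei use barriers to construct
nonaffine graphs over $\R^8$ for every $\sigma\in(0,1)$. Along the way they
extend to all $\sigma$ the minimality of $\cC$, proved by Novaga and Paolini
\cite{NP} for $\sigma$ near one. Their graphs satisfy
$c\,r^{p_\sigma}\xi-M\le F\le C\,r^{p_\sigma}\xi$ in $\cO$ for large $r$, with
constants depending on $\sigma$. The convergence in (ii) is left open for
these graphs, and their theorem does not include the convergence of the graphs
in (iii). Graphs over $\R^7$ for small $\sigma$ are constructed in
\cite{GQWZ}.

The scheme of solving Dirichlet problems on expanding balls between two
barriers is that of \cite{BDG}. Three of our tools appear in its fractional
version \cite{DW2}: comparison on one side of $\cC$ after averaging the
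kernel, the approximation of a steep graph by the cylinder over its section,
and the Taylor expansion of the curvature in the variable $\xi$
\cite[Lemma 5.2]{DW2}. The inequality for the averaged kernel is due to
Felipe-Navarro and Sanz-Perela \cite{FS}. Hypersurfaces with curvatures of
opposite signs and the same leading asymptotics were used to build barriers by
Mooney and Yang \cite{MY}, and the uniqueness of the leaf up to dilations goes
back to Hardt and Simon \cite{HS}. We prove the forms of these tools that we
need, and use no statement from \cite{DW1} or \cite{DW2}.

\subsection{Outline of the proof}

We describe subgraphs in the form $\{\xi>\psi(r,t)\}$. The exponent
$p=p_\sigma$ is chosen so that $\psi=r^{-p}$ solves the linearized equation at
$\psi=0$. With $\zeta=tr^{-p}$ and $q=p+1/12$, the barriers are
\begin{equation}\label{eq:barriers}
\begin{gathered}
\psi_+=\frac{\zeta}{(1+\omega)^4}-Kr^{-q},\qquad
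\psi_-=\zeta(1+4\omega)+Kr^{-q},\\
\omega=(\zeta^2+r^{-2})^{1/12}+r^{-1/12}.
\end{gathered}
\end{equation}
For large $r$ their curvatures have opposite signs. Where $\zeta$ is small
this follows from one Taylor expansion, and elsewhere from the case
$\sigma=1$.

Two observations then do the rest of the work. First, no barrier is needed
near the origin. Contracted copies of the upper barrier show that the maximum
$M(R)$ of a solution on $B_R$ satisfies $M(2R)\le M(R)+CR$ at all small
scales, and these inequalities can be summed. Second, both barriers have
$\zeta$ as their leading term at the cone. This fixes the scale of any
blow-down of a horizontal section, and sliding by dilations shows that the
blow-down is unique. That proves (ii). A second comparison with dilations shows
that only one classical graph lies between the barriers, which leads to (iii).

\subsection{Organization of the paper}

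Section~\ref{sec:cone} contains the Taylor expansion and the choice of
$p_\sigma$. The barriers are verified in Section~\ref{sec:barriers}, and the
graph is constructed in Section~\ref{sec:dirichlet}.
Section~\ref{sec:limits} treats the two limits and ends with the proof of
Theorem~\ref{thm:main}.

\subsection{Notation and known results}\label{sec:known}

We take $\sigma\ge1/2$ and put $\eps=1-\sigma$. Constants $c,C>0$ do not
depend on $\sigma$ or on the parameters $K,L$ below. With $\kappa=8/|S^7|$,
the normalized curvatures are
\[
\HH_\sigma(E)=-\kappa\eps H_E^\sigma\quad(\sigma<1),\qquad
\HH_1(\{\Phi>0\})=\operatorname{div}\frac{\nabla\Phi}{|\nabla\Phi|}.
\]
For a subgraph, integration in $t$ gives $\HH_\sigma(E_F)=2\kappa\eps\cM[F]$
at the points near which $F$ is smooth, where
\[
\cM[F](x)=\PV\int_{\R^8}k\big(|x-y|,F(y)-F(x)\big)\dd y,\qquad
k(d,h)=\int_0^h\frac{\dd s}{(d^2+s^2)^{(9+\sigma)/2}} .
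\]
Note that $|k|\le Cd^{-8-\sigma}$ and $|\nabla k|\le Cd^{-9-\sigma}$.

A set in $\R^9$ is \emph{$\sigma$-minimizing} if it minimizes the
$\sigma$-perimeter in every ball. For $\sigma=1$ we mean the classical
perimeter. Such sets are represented by their measure-theoretic interiors. We
use the following general results. For $\sigma=1$ they can be found in
\cite{Giusti}.

\begin{enumerate}
\item[(A)] \emph{Classical limit} \cite[Lemma 9]{CV2}. If $\partial E$ is a
$C^3$ graph in a ball centered at $X\in\partial E$, then
$|\HH_\sigma(E)-\HH_1(E)|\le C\eps$ at $X$. Here $C$ depends only on the
radius of the ball and the $C^3$ norm.

\item[(B)] \emph{Compactness} \cite{CRS,CV1,ADM}. Let $E_j$ minimize the
$\sigma_j$-perimeter in balls exhausting $\R^9$, where either
$\sigma_j\equiv\sigma\le1$ or $\sigma_j\uparrow\sigma=1$. A subsequence
converges in $L^1_{\rm loc}$ to a $\sigma$-minimizing set $E$, and along it
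every limit of points of $\partial E_j$ lies on $\partial E$.

\item[(C)] \emph{Regularity} \cite[Theorems 1 and 5]{CV2}, \cite{BFV,CRS}; see
also \cite[Section 3]{FFMMM}. For $\sigma\le1$ close to one, the boundary of a
$\sigma$-minimizing set in $\R^9$ is smooth outside a closed set of Hausdorff
dimension at most one, and $\HH_\sigma=0$ at its smooth points. If
$\sigma_j\uparrow1$ in (B) and $\partial E$ is smooth, then near each point of
$\partial E$ the $\partial E_j$ are graphs over the tangent plane, converging
in $C^{1,\alpha}$ for a fixed $\alpha\in(0,1/2)$.

\item[(D)] \emph{Graphs} \cite[Section 1]{CL}, \cite{CC}. Let $\sigma<1$, let
$B\subset\R^8$ be a ball, and prescribe locally bounded values outside $B$.
There is exactly one $F\in W^{\sigma,1}(B)$ with these exterior values such
that
\[
\iint k\big(|x-y|,F(y)-F(x)\big)\big(\varphi(x)-\varphi(y)\big)\dd x\dd y=0
\]
for all $\varphi\in W^{\sigma,1}(\R^8)$ vanishing outside $B$. It is smooth in
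$B$, and $E_F$ minimizes the $\sigma$-perimeter locally in $B\times\R$.
Moreover, for $\sigma\le1$, a locally bounded function on $\R^8$ with
$\sigma$-minimizing subgraph is smooth.

\item[(E)] \emph{Schauder estimate} \cite[Theorem 1.8]{DK}. Let $a(x,z)$ be
even in $z$, lie between two positive constants, and have bounded $C^\alpha$
norm in $x$, uniformly in $z$. Put
\begin{equation}\label{eq:linear}
\cL w(x)=\eps\int_{\R^8}\big(w(x+z)+w(x-z)-2w(x)\big)\frac{a(x,z)}{|z|^{9+\sigma}}\dd z .
\end{equation}
If $\eps<\alpha/2$ and $w\in C_c^\infty(\R^8)$, then
$\|w\|_{C^{2,\alpha/2}}\le C(\|\cL w\|_{C^\alpha}+\|w\|_{C^\alpha})$, with $C$
bounded as $\sigma\uparrow1$.
\end{enumerate}

\section{The curvature near the cylindrical cone}\label{sec:cone}

For a continuous function $\psi(\rho,z)$ on $(0,\infty)\times\R$ put
\[
E[\psi]=\{(y,z)\in\R^8\times\R:\ y\neq0,\ \xi(y)>\psi(|y|,z)\}.
\]
We allow $|\psi|>1$, in which case the corresponding sphere lies entirely
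inside or outside the set.

\subsection{The classical curvature}

Let $\psi$ be independent of $z$, and let primes denote $\rho\partial_\rho$.
On $S^7$ we have $\Delta\xi=-16\xi$ and $|\nabla\xi|^2=4(1-\xi^2)$. With
$W^2=4(1-\xi^2)+\psi'^2$,
\[
\rho\,\HH_1(E[\psi])=\operatorname{div}_{S^7}\frac{\nabla\xi}{W}
-\frac{7\psi'}{W}-\Big(\frac{\psi'}{W}\Big)'
=-\frac{16\xi+7\psi'}{W}+\frac{4(1-\xi^2)(4\xi-\psi'')}{W^3}.
\]
On the boundary $\xi=\psi$ this reads
\begin{equation}\label{eq:classical}
-\rho W^3\HH_1(E[\psi])=N[\psi]:=
4(1-\psi^2)(\psi''+7\psi'+12\psi)+\psi'^2(7\psi'+16\psi).
\end{equation}

\subsection{The Taylor expansion}

Let $D=[\frac12,2]\times[-1,1]$ and $m=(1+\rho+|z|)/\rho\ge1$. We use two norms,
\[
\|\psi\|=\|\psi\|_{C^3(D)}+\sup m^{-15/4}|\psi|,\qquad
\|\psi\|_*=\|\psi\|_{C^3(D)}+\sup m^{-15/2}|\psi| .
\]
For small $\|\psi\|$, let $h_\sigma(\psi)$ be the value of
$\HH_\sigma(E[\psi])$ at the boundary points with $\rho=1$ and $z=0$.

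\begin{lemma}\label{lem:taylor}
There are $\delta,C>0$ and linear functionals $\ell_\sigma$,
$\frac12\le\sigma\le1$, such that
\begin{gather}
|h_\sigma(\psi)+\ell_\sigma\psi|\le C\|\psi\|^2\qquad\text{if }\|\psi\|\le\delta,
\label{eq:taylor}\\
|\ell_\sigma\psi|\le C\|\psi\|_*,\qquad
|\ell_\sigma\psi-\ell_1\psi|\le C\eps\|\psi\|_* .\label{eq:ell}
\end{gather}
\end{lemma}

\begin{proof}
Choose $X_0=(x_0,0)$ with $|x_0|=1$ and $Sx_0=x_0$. The map $S$ fixes $X_0$
and exchanges the two sides of $\cC\times\R$, so $h_\sigma(0)=0$. Near $X_0$
use coordinates $Z=(Z',Z_9)$, where $Z_9=\xi$ and $Z'$ consists of $\rho-1$,
$z$ and six coordinates on $S^3\times S^3$. Let $\Xi$ be the inverse of this
chart, defined on a small ball, with $\Xi(0)=X_0$. We evaluate the curvature
at $\Xi(0,\psi(1,0))$. Fix a smooth cutoff $\chi$, compactly supported in the
chart and equal to one near $X_0$. For $\sigma<1$ split \eqref{eq:curvature}
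by means of $\chi$ and $1-\chi$.

\emph{The local part.} Write $\psi=\lambda\phi$ with $\|\phi\|_{C^3(D)}\le1$
and $|\lambda|\le\delta$. The map $\Xi_\lambda(Z)=\Xi(Z',Z_9+\lambda\phi(Z'))$
takes $0$ to the evaluation point and $\{Z_9>0\}$ to $E[\psi]$. Put
$J_\lambda=(\chi\circ\Xi_\lambda)|\det D\Xi_\lambda|$. In polar coordinates
$Z=se$ the local part of $h_\sigma$ is
\[
\kappa\eps\int_0^1\mathcal A(\sigma,\lambda,s)\frac{\dd s}{s^{1+\sigma}},\qquad
\mathcal A=\int_{S^8}\sgn(e_9)\,J_\lambda(se)
\Big|\int_0^1D\Xi_\lambda(\theta se)e\dd\theta\Big|^{-9-\sigma}\dd e .
\]
The change of variables does not affect the principal value. Indeed, the
preimage of an excised ball of radius $s$ is symmetric under $Z\mapsto-Z$ up
to a shell of width $O(s^2)$, so the two truncations differ by
$O(s^{1-\sigma})$.

At $s=0$ the integrand of $\mathcal A$ is odd in $e$, and hence
$\mathcal A(\sigma,\lambda,0)=0$. The derivatives of $\mathcal A$ of order at
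most two in each variable are bounded. Consequently
\[
\partial_\lambda^i\mathcal A(\sigma,\lambda,s)
=s\,\partial_\lambda^i\partial_s\mathcal A(1,\lambda,0)+O(s^2+\eps s),
\qquad i=0,1,2 .
\]
Since $\eps\int_0^1s^{-\sigma}\dd s=1$, the local part equals
$\kappa\,\partial_s\mathcal A(1,\lambda,0)+O(\eps)$ in the $C^2$ norm with
respect to $\lambda$. Its derivative at $\lambda=0$ is linear in $\phi$.

\emph{The remote part.} The variable $\xi$ has density
$\frac34|S^7|(1-\xi^2)$ on $S^7$. For fixed $(\rho,z)$, let $P(s,s_0)$ be this
density at $\xi=s$, multiplied by the mean of
$(1-\chi(Y))|Y-\Xi(0,s_0)|^{-9-\sigma}$ over the points
\[
Y=\Big(\rho\sqrt{\tfrac{1-s}2}\,e,\ \rho\sqrt{\tfrac{1+s}2}\,e',\ z\Big),
\qquad e,e'\in S^3 .
\]
Set $P=0$ for $|s|\ge1$. The remote part of $h_\sigma$ is
\[
\kappa\eps\iint\mathcal B\big(\rho,z;\psi(\rho,z),\psi(1,0)\big)\rho^7\dd\rho\dd z,
\qquad
\mathcal B(\rho,z;s_1,s_0)=\int_\R\sgn(s-s_1)P(s,s_0)\dd s .
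\]
We have $|\partial_sY|\le C\rho(1-s^2)^{-1/2}$, and the factor $1-s^2$ absorbs
this singularity. Thus $P$ is Lipschitz in $s\in\R$, and $P$, $\partial_sP$,
$\partial_{s_0}P$, $\partial_{s_0}^2P$ are all
$O((1+\rho+|z|)^{-9-\sigma})$ for $|s_0|\le\delta$. Since
$\partial_{s_1}\mathcal B=-2P(s_1,s_0)$, the $C^{1,1}$ norm of $\mathcal B$ in
$(s_1,s_0)\in\R\times[-\delta,\delta]$ obeys the same bound. Now
\[
\iint\frac{m^{15/2}\rho^7}{(1+\rho+|z|)^{9+\sigma}}\dd\rho\dd z
\le\iint\frac{\dd\rho\dd z}{\rho^{1/2}(1+\rho+|z|)^{2}}<\infty .
\]
By Taylor's formula, the remote part is therefore the sum of a constant
$O(\eps)$, a linear term $O(\eps\|\psi\|_*)$ and a remainder
$O(\eps\|\psi\|^2)$.

Letting $\sigma\uparrow1$ and using (A), we find
$h_1(\lambda\phi)=\kappa\,\partial_s\mathcal A(1,\lambda,0)$. The lemma
follows if $-\ell_1$ is the linear term of this expression and $-\ell_\sigma$
is the sum of the linear terms of the two parts.
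\end{proof}

The function $h_\sigma$ is unchanged by the reflection $z\mapsto-z$. By
\eqref{eq:taylor} the same holds for its linear term, so that
\begin{equation}\label{eq:even}
\ell_\sigma\psi=\ell_\sigma\psi^{\rm ev}\quad\text{if }\|\psi\|<\infty,\qquad
\psi^{\rm ev}(\rho,z)=\tfrac12\big(\psi(\rho,z)+\psi(\rho,-z)\big).
\end{equation}

\subsection{The growth exponent}

\begin{corollary}\label{cor:exponent}
For $\sigma$ close to one there is $p=p_\sigma=3+O(\eps)$ such that, with
$q=p+1/12$,
\[
\ell_\sigma(\rho^{-p})=0,\qquad \ell_\sigma(\rho^{-q})\le-c,\qquad
\ell_\sigma(\rho^{-7p/6})\le-c .
\]
\end{corollary}

\begin{proof}
For $5/2\le\beta\le15/4$, the function $\rho^{-\beta}$ is bounded in
$\|\cdot\|$ and depends continuously on $\beta$ in $\|\cdot\|_*$. Linearizing
\eqref{eq:classical} and using \eqref{eq:ell}, we see that
$\ell_\sigma(\rho^{-\beta})=\frac12(\beta-3)(\beta-4)+O(\eps)$. This
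continuous function of $\beta$ has a zero $p=3+O(\eps)$. The exponents $q$ and
$7p/6$ tend to $37/12$ and $7/2$, which lie in $(3,4)$.
\end{proof}

From now on $|p-3|\le1/100$, and $p=3$ when $\sigma=1$. We write
$F_0=r^p\xi$.

\section{The two barriers and their curvature}\label{sec:barriers}

\subsection{The limiting sections}

Put $g_+(\omega)=(1+\omega)^{-4}$ and $g_-(\omega)=1+4\omega$, so that
\eqref{eq:barriers} reads $\psi_\pm=\zeta g_\pm(\omega)\mp Kr^{-q}$. As
$r\to\infty$ with $\zeta\ge0$ fixed, $\psi_\pm$ tends to
\[
f_\pm(\zeta)=\zeta g_\pm(\zeta^{1/6}).
\]
Both $f_+$ and $f_-$ have positive derivative and tend to infinity, and
$f_\pm(\zeta)/\zeta\to1$ as $\zeta\downarrow0$.

\begin{lemma}\label{lem:sections}
For every $a>0$ the set $E[f_\pm(a\rho^{-3})]$ has smooth boundary, on which
$\pm\HH_1<0$.
\end{lemma}

\begin{proof}
The boundary is smooth because $f_\pm'>0$. By dilation we may take $a=1$. In
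view of \eqref{eq:classical}, we must show that $\pm N[\psi]>0$ wherever
$\psi=f_\pm(\rho^{-3})\le1$.

For $\psi=\rho^{-3}+4\rho^{-7/2}$ we have $\psi''+7\psi'+12\psi=-\rho^{-7/2}$
and $7\psi'+16\psi<0$, so $N<0$.

For the other sign, $\psi=y^4/\rho$ with $y=(1+\sqrt\rho)^{-1}$. Then
$y'=-y(1-y)/2$ and $\psi'=-(3-2y)\psi$, which gives
\[
N/\psi=4(1-\psi^2)(y+5y^2)+(3-2y)^2(14y-5)\psi^2 .
\]
This is positive if $y>5/14$. Otherwise $\rho>1$ and $\psi\le y^4\le1/16$, so
$N/\psi\ge3y-45y^8>0$.
\end{proof}

\subsection{The barriers}

Let $K\ge1$ in \eqref{eq:barriers}. Since
$0\le\zeta\partial_\zeta\omega\le\omega/6$,
\begin{equation}\label{eq:monotone}
0<r^p\partial_t\psi_+\le1\le r^p\partial_t\psi_-\le1+5\omega .
\end{equation}
Hence $t\mapsto\zeta g_\pm(\omega)$ is an odd increasing diffeomorphism of
$\R$. Denote its inverse by $T_\pm(r,\cdot)$. Away from $x=0$, the set
$E[\psi_\pm]$ is the subgraph of the smooth invariant function
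\[
F_K^\pm(x)=T_\pm(r,\xi\pm Kr^{-q}).
\]
As $g_+\le1\le g_-$ and $T_\pm(r,\cdot)$ is odd and increasing, in $\cO$ we have
\begin{equation}\label{eq:order}
F_K^-\le F_0\le F_K^+,\qquad F_K^+\circ S\ge-F_K^+,\qquad
F_K^-\circ S\le-\max\{F_K^-,0\}.
\end{equation}

\begin{proposition}\label{prop:barriers}
There are $R_0\ge2$ and $\sigma_0<1$ such that, for $\sigma\in(\sigma_0,1)$ and
$K\ge1$,
\[
\pm\cM[F_K^\pm](x)<0\qquad\text{whenever }|x|\ge\max\{R_0,K\}\text{ and }F_K^\pm(x)>0 .
\]
\end{proposition}

\begin{proof}
Let $r=|x|$, $t=F_K^\pm(x)$, $a=tr^{-p}>0$ and $b=r^{1-p}$. Then
$Kr^{-q}\le b\le1/r$. Translate vertically by $-t$ and dilate by $1/r$. This
preserves the sign of the curvature, moves the point to $\rho=1$, $z=0$, and
turns the subgraph into $E[\psi]$, where now
\begin{gather*}
\psi(\rho,z)=\zeta g_\pm(\omega)\mp Kr^{-q}\rho^{-q},\qquad
\omega=\vartheta^{1/6}+\eta^{1/12},\\
\zeta=(a+bz)\rho^{-p},\qquad \eta=(r\rho)^{-1},\qquad
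\vartheta=(\zeta^2+\eta^2)^{1/2}.
\end{gather*}
We distinguish two regions by means of a small constant $a_0\in(0,1)$.

\emph{The region $a\le a_0$.} On $D$, the derivatives of $\zeta$ are
$O(|\zeta|+b)=O(\vartheta)$ and those of $\eta$ are $O(\eta)$. So if a function
of $(\zeta,\eta)$ is smooth off the origin and homogeneous of degree $d$, its
derivatives in $(\rho,z)$ are $O(\vartheta^d)$ on $D$. In particular those of
$\omega$ are $O(\omega)=O(1)$ there. On the whole half-plane,
$|\zeta|\le(a+b)m^p$ and $\omega\le Cm^{p/6}$. Since $7p/6<15/4$,
\begin{equation}\label{eq:size}
\|\psi\|\le C(a+b).
\end{equation}

Next we remove the dependence on $z$. We have
\[
\partial_z^2\psi=b^2\rho^{-2p}\big[g_\pm'(\omega)(2\omega_\zeta+\zeta\omega_{\zeta\zeta})
+g_\pm''(\omega)\,\zeta\omega_\zeta^2\big].
\]
The factors of $g_\pm'$ and $g_\pm''$ are homogeneous in $(\zeta,\eta)$ of
degrees $-5/6$ and $-2/3$, and $|g_\pm'|+\omega|g_\pm''|\le C$. Hence the
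bracket is bounded by $C\vartheta^{-5/6}\le C(r\rho)^{5/6}$, and so are its
derivatives on $D$. Integrate twice in $z$ and use
$z^2\rho^{5/6-2p}\le m^{15/2}$. This gives
\begin{equation}\label{eq:freeze}
\|\psi^{\rm ev}-\psi(\cdot,0)\|_*\le Cb^2r^{5/6}=Cr^{17/6-2p}.
\end{equation}

At $z=0$ we have $\zeta=a\rho^{-p}>0$ and
$\vartheta^{1/6}=\zeta^{1/6}+\eta^{1/6}\gamma(\log(\zeta/\eta))$, where the
function $\gamma(s)=(1+e^{2s})^{1/12}-e^{s/6}$ is bounded together with its
derivatives. Also $g_\pm(\omega)-1\pm4\omega$ is $\omega^2$ times a bounded
smooth function of $\omega\ge0$. Therefore, in the norm $\|\cdot\|_*$,
\begin{equation}\label{eq:powers}
\psi(\cdot,0)=a\rho^{-p}\mp\Big[4a^{7/6}\rho^{-7p/6}
+\big(4ar^{-1/12}+Kr^{-q}\big)\rho^{-q}\Big]+O\big(a^{4/3}+ar^{-1/6}\big).
\end{equation}

Insert \eqref{eq:even} and \eqref{eq:size}--\eqref{eq:powers} in
Lemma~\ref{lem:taylor}. By Corollary~\ref{cor:exponent},
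\[
\pm h_\sigma(\psi)\le-c\big(a^{7/6}+ar^{-1/12}+r^{-q}\big)
+C\big(a^{4/3}+ar^{-1/6}+r^{17/6-2p}\big),
\]
where the last bracket also covers the quadratic error $C(a+b)^2$. The ratios
of the terms in the second bracket to those in the first are $a^{1/6}$,
$r^{-1/12}$ and $r^{35/12-p}$. The right-hand side is thus negative if $a_0$
is small and $R_0$ is large. We fix such an $a_0$.

\emph{The region $a\ge a_0$.} Suppose that no $R_0$ and $\sigma_0$ work. Then
the sign is wrong along a sequence with $r\to\infty$, $\sigma\to1$ and
$a\ge a_0$. Since $\psi(1,0)=\xi(x)\le1$, the numbers $a$ are bounded, and we
may assume that $a\to\bar a>0$ and that $x/r$ converges. Then
$\psi\to f_\pm(\bar a\rho^{-3})$ smoothly on $D$. By (A), the curvatures
converge to the classical curvature of $E[f_\pm(\bar a\rho^{-3})]$ at a
boundary point. This contradicts Lemma~\ref{lem:sections}.
\end{proof}

\section{The Dirichlet problem and the entire graph}\label{sec:dirichlet}

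Let $\sigma\in(\sigma_0,1)$, and let $F_L$ be the solution in $B_L$ with
exterior values $F_0$, given by (D). By uniqueness it is invariant and odd.

\subsection{Comparison on one side of the cone}

For an invariant set $A\subset\cO$ with $\chi_A\in W^{\sigma,1}(\R^8)$, define
the absolutely convergent integral
\[
\cI_A[U]=\int_A\int_{\R^8\setminus A}k\big(|x-y|,U(y)-U(x)\big)\dd y\dd x .
\]
It is unchanged when a constant is added to $U$, and it does not decrease when
$U$ is increased outside $A$. If $A\subset B_L$, then $\cI_A[F_L]=0$ by (D).
If $A$ is bounded and $U$ is smooth near $\overline A$, then
$\cI_A[U]=\int_A\cM[U]$, because the integrand is antisymmetric on
$A\times A$.

\begin{lemma}\label{lem:flux}
Let $U,V$ be invariant and odd, with $U\ge0$ in $\cO$. Suppose that
$A=\cO\cap\{U>V\}$ has positive measure and $\chi_A\in W^{\sigma,1}(\R^8)$.
Then $\cI_A[U]<\cI_A[V]$.
\end{lemma}

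\begin{proof}
Let $\bar k(x,y,h)$ be the mean of $k(|x-Qy|,h)$ over $Q\in O(4)\times O(4)$.
Its derivative $\bar k_h$ is positive, even in $h$ and decreasing in $|h|$. We
first prove the inequality of \cite{FS},
\begin{equation}\label{eq:kernel}
\bar k_h(x,y,h)\ge\bar k_h(x,Sy,h)\qquad\text{for }x=(u,v),\ y=(u',v')\in\cO,\ h\ne0 .
\end{equation}
For $|s_1|+|s_2|\le|x||y|$, let $\Theta(s_1,s_2)$ be the mean over
$e,e'\in S^3$ of
\[
\big(|x|^2+|y|^2+h^2-2s_1e_1-2s_2e_1'\big)^{-(9+\sigma)/2}.
\]
The function $\Theta$ is convex, and is unchanged if we exchange $s_1,s_2$ or
change their signs. The two sides of \eqref{eq:kernel} are its values at
$(|u||u'|,|v||v'|)$ and at $(|u||v'|,|v||u'|)$. The coordinates of the second
point are at most $|v||v'|$, and their sum is at most $|u||u'|+|v||v'|$. It
therefore lies in the octagon spanned by the eight images of the first point,
and \eqref{eq:kernel} follows.

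Up to a null set, $\R^8\setminus A$ is the union of $\cO\setminus A$,
$S(\cO\setminus A)$ and $SA$. By the symmetries of $U$,
\[
\cI_A[U]=\int_A\int_{\cO\setminus A}\mu\big(U(x),U(y)\big)\dd y\dd x
-\int_A\int_A\bar k\big(x,Sy,U(x)+U(y)\big)\dd y\dd x,
\]
where $\mu(s,s')=\bar k(x,y,s'-s)-\bar k(x,Sy,s'+s)$. The same formula holds
for $V$. The function $\mu$ is decreasing in $s$. By \eqref{eq:kernel} it is
nondecreasing in $s'$ when $s,s'\ge0$, since then $|s'-s|\le s'+s$. For
$x\in A$ and $y\in\cO\setminus A$ we obtain
\[
\mu(U(x),U(y))\le\mu(U(x),V(y))\le\mu(V(x),V(y)).
\]
Finally, the integral over $A\times A$ is strictly larger for $U$ than for $V$.
\end{proof}

\begin{lemma}\label{lem:comparison}
We have $F_L\ge0$ in $\cO$. Moreover, let $G$ be invariant and smooth off the
origin, and let $\Omega=\cO\cap\{R<r<L\}$ with $R>0$.
\begin{enumerate}
\item[(a)] Suppose that $G\circ S\ge-G$ in $\cO$ and $\cM[G]\le0$ in $\Omega$.
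If $F_L\le G$ in $\cO\setminus\Omega$, then $F_L\le G$ in $\cO$.
\item[(b)] Suppose that $G\circ S\le-\max\{G,0\}$ in $\cO$ and $\cM[G]\ge0$ in
$\Omega\cap\{G>0\}$. If $G\le F_L$ in $\cO\setminus\Omega$, then $G\le F_L$ in
$\cO$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w^{\rm o}$ denote the odd function which equals $w$ in $\cO$, and let
$h>0$. For the three assertions take, respectively,
\[
(U,V)=\big(0,(F_L+h)^{\rm o}\big),\qquad \big(F_L,(G+h)^{\rm o}\big),\qquad
\big(\max\{G,0\}^{\rm o},(F_L+h)^{\rm o}\big).
\]
We use the first assertion in proving the other two. The set
$A=\cO\cap\{U>V\}$ lies in $\cO\cap B_L$ in the first case and in $\Omega$ in
the others. These domains have finite perimeter, and on them $A$ is a
superlevel set of a $W^{\sigma,1}$ function. By the coarea formula,
$\chi_A\in W^{\sigma,1}(\R^8)$ for almost every $h$.

In the first and third cases $V\le F_L+h$ with equality on $A$, so
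$\cI_A[V]\le\cI_A[F_L]=0$. In the second, $V\le G+h$ with equality on $A$, so
$\cI_A[V]\le\int_A\cM[G]\le0$. On the other hand, $\cI_A[U]=0$ in the first two
cases. In the third, $U\ge G$ and $U=G>0$ on $A$, so
$\cI_A[U]\ge\int_A\cM[G]\ge0$. Thus $\cI_A[U]\ge\cI_A[V]$ in all cases, and
Lemma~\ref{lem:flux} shows that $|A|=0$. Now let $h\downarrow0$.
\end{proof}

\subsection{The uniform bounds}

\begin{proposition}\label{prop:bounds}
There are constants $C_0$ and $K$, independent of $\sigma$, such that for all
$L>K$
\[
|F_L|\le C_0\quad\text{in }B_{R_0},\qquad
\max\{F_K^-,0\}\le F_L\le F_K^+\quad\text{in }\cO .
\]
\end{proposition}

\begin{proof}
Let $L>2R_0$ and $M(R)=\max_{\overline B_R}|F_L|$. For $0<\lambda\le1$ consider
\[
G(x)=M(\lambda R_0)+\lambda F_1^+(x/\lambda).
\]
By Proposition~\ref{prop:barriers}, $\cM[G]<0$ in $\cO\cap\{r>\lambda R_0\}$.
By \eqref{eq:order}, $G\ge M(\lambda R_0)+\lambda^{1-p}F_0$ in $\cO$, so that
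$G\ge F_L$ there when $r\le\lambda R_0$ or $r\ge L$.
Lemma~\ref{lem:comparison}(a) gives $F_L\le G$ in $\cO$. If $C_1$ bounds
$F_1^+$ on $\{R_0\le r\le2R_0\}$, it follows that
\[
M(2\lambda R_0)\le M(\lambda R_0)+C_1\lambda .
\]
Since $F_L$ is odd and continuous at the origin, $M(R)\to0$ as $R\to0$. Summing
over $\lambda=1,\frac12,\frac14,\dots$ yields $M(2R_0)\le2C_1$.

Put $C_0=\max\{2C_1,R_0^4\}$. Then $F_1^--C_0\le F_0-C_0\le0$ in
$\cO\cap\overline B_{R_0}$. Lemma~\ref{lem:comparison}(b) and the case
$\lambda=1$ above give
\begin{equation}\label{eq:rough}
F_1^--C_0\le F_L\le F_1^++C_0\qquad\text{in }\cO .
\end{equation}

It remains to trade the constant $C_0$ for a larger decaying term, as is done
for $\sigma=1$ in \cite[Section~5]{DW1}. Choose $K\ge2R_0$ with
$K-1\ge16C_0K^{1/12}$, and let $x\in\cO$ with $r\le K$. By
\eqref{eq:monotone},
\[
F_K^+-F_1^+\ge(K-1)r^{-1/12}\ge C_0 .
\]
If $F_K^-(x)>0$, then $Kr^{-q}<\xi\le1$, so $r>1$. For heights between $F_K^-$
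and $F_1^-\le F_0$ we then have $0<\zeta\le1$ and $\omega\le3$, and
\eqref{eq:monotone} gives $F_1^--F_K^-\ge(K-1)r^{-1/12}/16\ge C_0$. Together
with \eqref{eq:rough} and $F_L\ge0$, this proves $F_K^-\le F_L\le F_K^+$ in
$\cO\cap\overline B_K$. For $r\ge L$ these inequalities hold by
\eqref{eq:order}. Proposition~\ref{prop:barriers} and
Lemma~\ref{lem:comparison} with $R=K$ extend them to all of $\cO$.
\end{proof}

We fix this $K$ for the rest of the paper.

\begin{definition}
Let $\sigma\in(\sigma_0,1]$. A smooth, invariant and odd function
$F:\R^8\to\R$ is \emph{$\sigma$-admissible} if $E_F$ is $\sigma$-minimizing
and $\max\{F_K^-,0\}\le F\le F_K^+$ in $\cO$.
\end{definition}

\begin{corollary}\label{cor:existence}
For each $\sigma\in(\sigma_0,1)$ there is a $\sigma$-admissible function
$F_\sigma$. These functions are locally bounded, uniformly in $\sigma$.
\end{corollary}

\begin{proof}
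By Proposition~\ref{prop:bounds}, the $F_L$ are locally bounded, uniformly in
$L$ and $\sigma$. By (B) their subgraphs converge along a sequence
$L\to\infty$ to a $\sigma$-minimizing set. Hence the $F_L$ converge in
$L^1_{\rm loc}$, and this set is the subgraph of their limit $F_\sigma$. The
symmetries and bounds pass to the limit, and $F_\sigma$ is smooth by (D).
\end{proof}

\section{The profile at infinity and the classical limit}\label{sec:limits}

We increase $\sigma_0$ so that (C) holds, and allow $\sigma\in(\sigma_0,1]$.

\subsection{The leaf and the homogeneous profile}

Call an invariant open set $E\subset\R^8$ a \emph{leaf domain} if $E\times\R$
is $\sigma$-minimizing and
\begin{equation}\label{eq:leaf}
\{\xi>f_-(r^{-p})\}\subset E\subset\{\xi\ge f_+(r^{-p})\}.
\end{equation}

\begin{lemma}\label{lem:leaf}
There is at most one leaf domain. Its boundary is smooth and meets every ray
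from the origin in $\cO$ exactly once.
\end{lemma}

\begin{proof}
By \eqref{eq:leaf}, $\partial E$ avoids the origin. Its singular set is
invariant, and nonzero orbits have dimension at least three. So this set is
empty by (C).

Let $E,E'$ be leaf domains. We claim that
\begin{equation}\label{eq:slide}
\lambda\overline E\subset E'\qquad\text{for all }\lambda>1 .
\end{equation}
By \eqref{eq:leaf}, this inclusion holds on every sphere on which
\begin{equation}\label{eq:separated}
f_+(\lambda^pr^{-p})>\min\{1,f_-(r^{-p})\}.
\end{equation}
Since $f_+(\zeta)\ge\frac1{16}\min\{\zeta,\zeta^{1/3}\}$ and
$\min\{1,f_-(\zeta)\}\le5\min\{1,\zeta\}$, inequality \eqref{eq:separated}
holds for all $r$ when $\lambda$ is large. Since $f_\pm(\zeta)/\zeta\to1$ as
$\zeta\downarrow0$, it also holds for all large $r$, uniformly for $\lambda$
bounded away from one.

Suppose that \eqref{eq:slide} fails, and let $\lambda_0\in(1,\infty)$ be the
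supremum of the $\lambda$ for which it does. Then $\lambda_0E\subset E'$,
because $E$ is open. For $\lambda$ near $\lambda_0$ the sets
$\lambda\overline E\setminus E'$ lie in a fixed ball. Hence
$\partial(\lambda_0E)$ and $\partial E'$ touch, and their contact set is
compact. Moreover, $E'\setminus\lambda_0E$ has positive measure, by
\eqref{eq:separated} for large $r$. If $\sigma<1$, formula
\eqref{eq:curvature} shows that the two cylinders have different curvatures at
a contact point, whereas both curvatures vanish. If $\sigma=1$, the strong
maximum principle makes the contact set open in $\partial E'$. It would then
be a compact minimal hypersurface without boundary in $\R^8$, which is
impossible. This proves \eqref{eq:slide}.

Letting $\lambda\downarrow1$ gives $E\subset E'$, and by symmetry $E=E'$. Every
ray in $\cO$ meets $\partial E$ by \eqref{eq:leaf}, and it does so only once by
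\eqref{eq:slide}.
\end{proof}

Let $F$ be $\sigma$-admissible. For $x\in\cO$ and $t=F(x)\ge0$, the bounds on
$F$ say that
\begin{equation}\label{eq:trapped}
\zeta g_+(\omega)-Kr^{-q}\le\xi\le\zeta g_-(\omega)+Kr^{-q},\qquad \zeta=F(x)r^{-p}.
\end{equation}
Consider points $x\in\cO$ with $r\to\infty$ and $\xi\to\bar\xi$. By
\eqref{eq:trapped}, $\zeta$ stays bounded and its limit points satisfy
$f_+(\bar\zeta)\le\bar\xi\le f_-(\bar\zeta)$. In particular $\bar\zeta>0$ if
$\bar\xi>0$. If $\bar\xi=0$, then $\zeta\to0$ and $\omega\to0$. Multiplying
\eqref{eq:trapped} by $r^p$, we obtain
\begin{equation}\label{eq:nearcone}
F=(1+o(1))F_0+o(1)\qquad\text{in $\cO$, as }r\to\infty\text{ and }\xi\to0 .
\end{equation}

\begin{proposition}\label{prop:profile}
Let $F$ be $\sigma$-admissible, with $\sigma\in(\sigma_0,1]$. Then
$R^{-p}F(Rx)$ converges locally uniformly on $\R^8\setminus\cC$ as
$R\to\infty$. The limit $F_{\infty,\sigma}$ does not depend on $F$. It is
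homogeneous of degree $p$ and positive in $\cO$, and it extends continuously by
zero to $\cC$.
\end{proposition}

\begin{proof}
Let $x_j\to x\in\cO$ and $R_j\to\infty$. Put $t_j=F(R_jx_j)$ and
$\lambda_j=t_j^{1/p}$. By the preceding remarks we may assume, after passing to
a subsequence, that $\lambda_j/R_j\to\Lambda\in(0,\infty)$. By (B) we may also
assume that the minimizing sets
\[
\cE_j=\{(y,z):t_j+\lambda_jz<F(\lambda_jy)\}
\]
converge to an invariant minimizing set $\cE$. In the half-space $t>0$ we have
$E[\psi_-]\subset E_F\subset E[\psi_+]$. Since $\lambda_j/t_j\to0$,
\[
\psi_\pm(\lambda_j|y|,t_j+\lambda_jz)\longrightarrow f_\pm(|y|^{-p})
\qquad\text{locally uniformly for }y\ne0 .
\]
Thus $\cE$ lies between the cylinders over the two sets in \eqref{eq:leaf}. Its
horizontal sections decrease with $z$, so its upward and downward translates
converge to two cylinders, one containing $\cE$ and one contained in it. By (B)
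both are minimizing, so their bases are leaf domains. By Lemma~\ref{lem:leaf}
they coincide. Hence $\cE=E\times\R$, where $E$ is the unique leaf domain.

The points $(R_jx_j/\lambda_j,0)$ lie on $\partial\cE_j$, so (B) gives
$x/\Lambda\in\partial E$. By Lemma~\ref{lem:leaf} this determines
$\Lambda=\Lambda(x)$, independently of $F$ and of the sequences. Therefore
\[
R_j^{-p}F(R_jx_j)\longrightarrow F_{\infty,\sigma}(x):=\Lambda(x)^p
\qquad\text{whenever }x_j\to x\in\cO,\ R_j\to\infty .
\]
This implies locally uniform convergence in $\cO$ and continuity of the limit
there. The limit is positive and homogeneous of degree $p$. It satisfies
$f_+(r^{-p}F_{\infty,\sigma})\le\xi$, so it tends to zero at $\cC$. Oddness
gives the assertions in $S\cO$.
\end{proof}

\subsection{The classical limit}

\begin{lemma}\label{lem:unique}
There is at most one $1$-admissible function.
\end{lemma}

\begin{proof}
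Let $F,G$ be $1$-admissible. For $0<\lambda<1$ the function
$G_\lambda(x)=\lambda G(x/\lambda)$ also solves the minimal surface equation.
Take points $x\in\cO$ with $r\to\infty$ and $x/r\to e$. If $e\in\cO$, then
Proposition~\ref{prop:profile} gives
\[
r^{-3}(F-G_\lambda)\longrightarrow(1-\lambda^{-2})F_{\infty,1}(e)<0 .
\]
If $e\in\cC$, then \eqref{eq:nearcone} gives
$F-G_\lambda=(1-\lambda^{-2}+o(1))F_0+o(1)$. Hence
$\limsup(F-G_\lambda)\le0$ at infinity in $\cO$. Both functions vanish on
$\cC$, so $F\le G_\lambda$ in $\cO$ by the classical comparison principle. Let
$\lambda\uparrow1$ and exchange $F$ and $G$.
\end{proof}

\begin{proposition}\label{prop:limit}
As $\sigma\uparrow1$, the functions $F_\sigma$ of Corollary~\ref{cor:existence}
converge in $C^2_{\rm loc}(\R^8)$ to a $1$-admissible function $F_*$.
\end{proposition}

\begin{proof}
The $F_\sigma$ are locally uniformly bounded, and $F_K^\pm$ depend continuously
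on $p$. By (B) and (D), every sequence $\sigma_j\uparrow1$ has a subsequence
along which $F_{\sigma_j}$ converges in $L^1_{\rm loc}$ to a $1$-admissible
function $F_*$. By Lemma~\ref{lem:unique} this limit is always the same. It
therefore suffices to bound $F=F_{\sigma_j}$ in $C^{2,\alpha/2}(B_R)$ for each
$R\ge1$ and large $j$. Constants may now depend on $R$.

Since the graph of $F_*$ is smooth and has no vertical tangent plane, (C) shows
that $F$ is bounded in $C^{1,\alpha}(B_{4R})$. Let $w$ be the product of $F$
with a fixed cutoff supported in $B_{4R}$ and equal to one on $B_{3R}$. For
$x\in B_{2R}$, the equation $\cM[F]=0$ gives
\[
\cM[w](x)=\int_{|y|>3R}\Big[k\big(|x-y|,w(y)-F(x)\big)-k\big(|x-y|,F(y)-F(x)\big)\Big]\dd y .
\]
By the bounds on $k$ and $\nabla k$, this is bounded in $C^1(B_{2R})$.

Write $\delta_zw=w(x+z)-w(x)$. Adding the integrands of $\cM[w]$ at $x+z$ and
$x-z$, we find the exact identity $2\eps\cM[w]=\cL w$, where $\cL$ is the
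operator \eqref{eq:linear} with
\[
a(x,z)=\int_0^1\Big(1+\frac{\big(\theta\,\delta_zw-(1-\theta)\,\delta_{-z}w\big)^2}{|z|^2}
\Big)^{-(9+\sigma)/2}\dd\theta .
\]
As $w$ is bounded in $C^{1,\alpha}(\R^8)$, this coefficient satisfies the
hypotheses of (E) uniformly. Let $\chi$ be a cutoff supported in $B_{2R}$ and
equal to one on $B_R$. Then
\[
\cL(\chi w)=\chi\,\cL w+\eps\int_{\R^8}
\big[w\,(\delta_z\chi+\delta_{-z}\chi)+2\,\delta_z\chi\,\delta_zw\big]
\frac{a(x,z)}{|z|^{9+\sigma}}\dd z .
\]
The bracket has $C^\alpha$ norm in $x$ at most $C\min\{|z|^2,1\}$, and
$\eps\int\min\{|z|^2,1\}|z|^{-9-\sigma}\dd z\le C$. Thus $\cL(\chi w)$ is
bounded in $C^\alpha(\R^8)$, and (E) gives the required estimate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $p_\sigma$ from Corollary~\ref{cor:exponent} and $F_\sigma$ from
Corollary~\ref{cor:existence}. The function $F_\sigma$ is smooth, invariant and
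odd. Its subgraph is $\sigma$-minimizing, so its graph has zero $\sigma$-mean
curvature. This is (i). Proposition~\ref{prop:profile} gives (ii). It also
shows that $F_\sigma$ is not affine, since $p_\sigma>1$ and
$F_{\infty,\sigma}\ne0$. Finally, $p_\sigma=3+O(1-\sigma)$, and
$F_\sigma\to F_*$ in $C^2_{\rm loc}$ by Proposition~\ref{prop:limit}. Being
$1$-admissible, $F_*$ is an entire solution of the minimal surface equation. It
satisfies $|F_*|\le C(1+r^3)$ by \eqref{eq:trapped}, and
$R^{-3}F_*(Rx)\to F_{\infty,1}(x)>0$ in $\cO$ by
Proposition~\ref{prop:profile}. Its growth is therefore cubic, and (iii)
follows.
\end{proof}

\end{document}
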